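\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{conje}[main]{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\one}{\mathbf{1}}

\title[Crystal melting and the topological string]{Crystal melting and the topological string: the thermodynamic limit of noncommutative Donaldson--Thomas theory}
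\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the thermodynamic limit of the crystal melting model of an arbitrary consistent brane tiling. Ooguri and Yamazaki predicted that it is the integral of a Ronkin function. We show that this holds when the mass parameters vanish and fails in general. The limit is a sum of two Legendre-transformed genus zero prepotentials, attached to mirror curves with opposite masses and equal dual periods. For isolated singularities we deduce the exponential growth rate of the individual noncommutative Donaldson--Thomas invariants.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two solvable crystals}\label{subsec:two}

The Donaldson--Thomas invariants of $\C^3$ count plane partitions, up to sign. Putting $q=e^{-\hbar}$ in MacMahon's formula, one finds
\begin{equation}\label{eq:mac}
\lim_{\hbar\to+0}\hbar^2\log\prod_{k\ge1}(1-q^k)^{-k}=\zeta(3)=4\int_{\R^2}\bigl(R(x)-\max(0,x_1,x_2)\bigr)\,dx ,
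\end{equation}
where $R(x)$ is the average of $\log|1+z_1+z_2|$ over the torus $|z_i|=e^{x_i}$. The free energy thus measures how far the Ronkin function of the mirror curve is from its tropicalization. The graph of $R$ is also the limit shape of a large plane partition; see Cerf and Kenyon \cite{CK} and Okounkov, Reshetikhin and Vafa \cite{ORV}.

For the conifold one counts pyramid partitions, whose atoms come in two colours. The product formula of Szendr\H{o}i \cite{Sz} and Young \cite{Yo} gives
\begin{multline}\label{eq:con}
\lim_{\hbar\to+0}\hbar^2\log\prod_{k\ge1}\frac{(1+e^{t}q^k)^k(1+e^{-t}q^k)^k}{(1-q^k)^{2k}}\\
=\bigl(\zeta(3)-\Li_3(-e^{-t})\bigr)+\bigl(\zeta(3)-\Li_3(-e^{t})\bigr).
\end{multline}
Here the genus zero Gromov--Witten potential occurs twice, at opposite values of the K\"ahler parameter. We shall see that \eqref{eq:con} is the typical case, even when the threefold has compact divisors and no product formula is available.

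\subsection{The Ooguri--Yamazaki formula}

Let $\Gamma$ be a consistent brane tiling, that is, a consistent dimer model on the torus. We call its $n$ faces \emph{colours}. Let $N$ be its Newton polygon and $X$ the associated affine toric Calabi--Yau threefold. Mozgovoy and Reineke \cite{MR} showed that the noncommutative Donaldson--Thomas invariant of charge $\gamma\in\N^n$ is, up to sign, the number $\Omega(\gamma)$ of \emph{crystals} with $\gamma_i$ atoms of colour $i$. We recall the definitions in Section \ref{subsec:setup}. Write $\bar\gamma=\frac1n\sum_i\gamma_i$ and $\R^n_0=\{\theta\in\R^n:\sum_i\theta_i=0\}$. The partition function is
\[
Z(\hbar,\theta)=\sum_\gamma\Omega(\gamma)\,e^{\theta\cdot\gamma-\hbar\bar\gamma},\qquad \hbar>0,\quad\theta\in\R^n_0 .
\]

The numbers $e^{\theta_i}$ are the face weights of a periodic dimer model. Its characteristic polynomial $P$ defines the mirror curve of $X$. Let $R$ be the Ronkin function of $P$, and let $\bar R$ be the maximum of those affine pieces of $R$ whose slopes are vertices of $N$. In our normalization, the prediction of Ooguri and Yamazaki \cite{OY} reads as follows.

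\begin{conje}[Ooguri--Yamazaki]\label{conj}
We have
\[
\lim_{\hbar\to+0}\hbar^2\log Z(\hbar,\theta)=4\int_{\R^2}(R-\bar R)\,dx ,
\]
and this quantity is given by the genus zero topological string free energy of a crepant resolution of $X$.
\end{conje}

\begin{rmk}
(a) The derivation in \cite{OY} is heuristic. It assumes that the limit shape is the graph of $R$, and it removes a divergence by subtracting the linear part of $R$ in the solid phase. This subtraction is our $\bar R$.

(b) The formula is still in use; see Bao and Yamazaki \cite{BY} and Zahabi \cite{Za}. Yamazaki \cite{Ya} observed that it is puzzling, since noncommutative Donaldson--Thomas theory is separated from the topological string by wall-crossing.
\end{rmk}

\subsection{The thermodynamic limit}

We call $\theta$ \emph{admissible} if zigzag paths in the same homology class have equal weights. If $X$ has an isolated singularity, equivalently if the sides of $N$ are primitive, then every $\theta$ is admissible.

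Let $\cC$ be the set of continuous convex functions on $N$ that are affine on each side. For a function $u$ on $N$ put $u^*(x)=\max_{s\in N}(s\cdot x-u(s))$. The Monge--Amp\`ere measure $\MA(u)$ of $u\in\cC$ is the push-forward of Lebesgue measure by $\nabla u^*$, restricted to $\inte N$. The \emph{surface tension} $\sigma$ is the convex function on $N$ with $\sigma^*=R$. For admissible $\theta$ it lies in $\cC$. By Kenyon, Okounkov and Sheffield \cite{KOS}, $P$ is a Harnack polynomial and
\begin{equation}\label{eq:mu}
\MA(\sigma)=\mu:=\pi^2\,ds+\sum_m b_m\delta_m .
\end{equation}
Here $m$ runs over the interior lattice points of $N$, and $b_m\ge0$ is the area of the corresponding hole in the amoeba. The \emph{masses} are the boundary values of $\sigma$ modulo affine functions.

Define $\sigma'\in\cC$ to be the unique solution of
\begin{equation}\label{eq:dir}
\MA(\sigma')=\mu,\qquad \sigma'=-\sigma\ \text{ on }\partial N .
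\end{equation}
It is the surface tension of the Harnack curve with the same hole areas and the opposite masses (see Kenyon and Okounkov \cite{KO1} and Olarte \cite{Ol}), although our proofs use only \eqref{eq:dir}. Put
\[
h_*=(\sigma+\sigma')^*,\qquad h_N(x)=\max_{s\in N}s\cdot x .
\]
So $h_*$ is the infimal convolution of two Ronkin functions.

\begin{main}[Free energy and limit shape]\label{thm:B}
If $\theta$ is not admissible, then $Z(\hbar,\theta)=\infty$ for all small $\hbar$. If $\theta$ is admissible, then $Z(\hbar,\theta)<\infty$ for all $\hbar>0$, and
\[
\lim_{\hbar\to+0}\hbar^2\log Z(\hbar,\theta)=\Phi(\theta):=\frac12\int_{\R^2}(h_*-h_N)\,dx .
\]
Moreover, the rescaled height function of the random crystal converges to $h_*$ in probability, uniformly on $\R^2$.
\end{main}

If the masses vanish, we may normalize $\sigma$ to vanish on $\partial N$. Then $\sigma'=\sigma$ and $h_*(x)=2R(x/2)$, and we obtain the formula of Conjecture \ref{conj}. Otherwise $\sigma+\sigma'$, which vanishes on $\partial N$, is not a positive multiple of $\sigma$ plus an affine function. The limit shape is then not a dilated and translated graph of $R$. The formula itself fails already for the conifold (Section \ref{subsec:conifold}).

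We now express $\Phi$ through the topological string. If $u\in\cC$ has finite Monge--Amp\`ere measure, then $\int(L-u^*)_+\,dx$ is a cubic polynomial in $L$ plus $o(1)$ as $L\to\infty$. Let $-E(u)$ be its constant term, and define
\[
F(u)=-E(u)-\pi^2\int_N u\,ds,\qquad a_m=\sigma(m),\qquad a'_m=\sigma'(m).
\]

A unimodular triangulation of $N$ determines a crepant resolution $Y$ of $X$. It has one toric divisor $D_m$ for each lattice point $m\in N$, and its Euler number $\chi$ is the number of triangles. Let $\tilde a$ be the piecewise-linear interpolation of the numbers $a_m$. Let $\GW_\beta$ be the genus zero Gromov--Witten invariants of $Y$. For $P=\sum c_mz^m$ put $Q^\beta=\prod_m(\operatorname{sgn}(c_m)e^{-a_m})^{D_m\cdot\beta}$.

\begin{main}[Two prepotentials]\label{thm:C}
\textup{(i)} For admissible $\theta$ we have
\[
\Phi(\theta)=\Bigl(F(\sigma)-\sum_m a_mb_m\Bigr)+\Bigl(F(\sigma')-\sum_m a'_mb_m\Bigr).
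\]
\textup{(ii)} Suppose that $X$ has an isolated singularity and that some linear combination of the compact divisors $D_m$ is ample on $Y$. For Harnack polynomials close to the large radius limit of $Y$, we have $\partial F/\partial a_m=b_m$ for interior $m$, and
\[
F(\sigma)=-E(\tilde a)-\pi^2\int_N\tilde a\,ds+\frac{\chi}{2}\zeta(3)-\sum_{\beta\ne0}\GW_\beta\,Q^\beta .
\]
\end{main}

The first two terms in (ii) are the classical cubic and linear terms. A resolution as in (ii) exists whenever $N$ has an interior lattice point: lift the vertices of $N$ to height $0$, and the interior points to a generic perturbation of $-1+\epsilon|m|^2$. The only other isolated cases are $\C^3$ and the conifold.

Our last result concerns individual invariants. It gives the entropy as a Legendre transform of genus zero data, as one expects from the proposal of Ooguri, Strominger and Vafa \cite{OSV}. For $y\in\R^n_0$ put
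\[
\Sigma(y)=\inf_{\theta\in\R^n_0}\Bigl(3\bigl(\Phi(\theta)/4\bigr)^{1/3}-\theta\cdot y\Bigr),
\]
and let $\mathcal Y$ be the interior in $\R^n_0$ of the convex set $\{\Sigma>-\infty\}$. Write $\one=(1,\dots,1)$.

\begin{main}[Growth of the invariants]\label{thm:D}
Suppose that $X$ has an isolated singularity. Then $\mathcal Y$ is nonempty. Consider a sequence of charges with $\bar\gamma\to\infty$ and $\bar\gamma^{-2/3}(\gamma-\bar\gamma\one)\to y$. If $y\in\mathcal Y$, then
\[
\log\Omega(\gamma)=\bigl(\Sigma(y)+o(1)\bigr)\bar\gamma^{2/3}.
\]
If $y\notin\overline{\mathcal Y}$, then $\Omega(\gamma)=0$ eventually.
\end{main}

For $\C^3$ this is the leading term of Wright's formula \cite{Wr}. We do not treat $y\in\partial\mathcal Y$, or corrections in $\hbar$.

\begin{rmk}
(a) Kenyon and Okounkov \cite[Section 5.3]{KO2} showed that Minkowski sums of the epigraphs of two Ronkin functions give solutions of the volume-constrained variational problem. The function $h_*$ belongs to their family. What we add in Theorem \ref{thm:B} is the convergence criterion, the proof that the infinite crystal selects this member of the family, and the value of the free energy.

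(b) Zahabi \cite{Za} has related the Ronkin volume to the prepotential for local $\mathbb P^2$ and for massless local $\mathbb P^1\times\mathbb P^1$, including the term $\zeta(3)$; see also Semenyakin \cite{Se}. These computations concern the continuum surface, and Theorem \ref{thm:C}(ii) extends them.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:B}}

Let $\cA$ be the set of Lipschitz functions $g$ on $\R^2$ such that $\nabla g\in N$ almost everywhere and $g=h_N$ outside a compact set. For $g\in\cA$ define
\[
A(g)=\int\bigl(\sigma(\nabla h_N)-\sigma(\nabla g)\bigr)dx,\qquad V(g)=\int(g-h_N)\,dx,
\]
and put $\cS=A-V$.

\begin{thm}\label{thm:reduce}
If $\theta$ is not admissible, then $Z(\hbar,\theta)=\infty$ for small $\hbar$. If $\theta$ is admissible, then $Z(\hbar,\theta)<\infty$ for all $\hbar>0$, and
\[
\lim_{\hbar\to+0}\hbar^2\log Z(\hbar,\theta)=\sup_{\cA}\cS<\infty .
\]
For any $\eta,\kappa>0$, with probability tending to one, the rescaled height function is uniformly within $\eta$ of some $g\in\cA$ with $\cS(g)\ge\sup\cS-\kappa$.
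\end{thm}

\begin{thm}\label{thm:solve}
For admissible $\theta$ we have $\sup_\cA\cS=\frac12\int(h_*-h_N)\,dx$, and every maximizing sequence converges uniformly to $h_*$.
\end{thm}

Theorem \ref{thm:B} follows by combining these two statements.

\subsection{Plan}

Section \ref{sec:disc} explains informally why two curves appear and gives two examples; the proofs do not depend on it. Theorems \ref{thm:reduce} and \ref{thm:solve} are proved in Sections \ref{sec:reduce} and \ref{sec:solve}. Theorem \ref{thm:C} is proved in Section \ref{sec:prep} and Theorem \ref{thm:D} in Section \ref{sec:entropy}.

\section{Discussion and examples}\label{sec:disc}

\subsection{Why there are two curves}

The Euler--Lagrange equation of $\cS$ is $\dv\nabla\sigma(\nabla g)=1$. If $g=(\sigma+\sigma')^*$, its left-hand side is $\tr\bigl(H(H+H')^{-1}\bigr)$, where $H$ and $H'$ are the Hessians of $\sigma$ and $\sigma'$. For positive definite $2\times2$ matrices we have
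\begin{equation}\label{eq:trace}
\det H=\det H'\quad\Longrightarrow\quad\tr\bigl(H(H+H')^{-1}\bigr)=\frac1{1+\lambda}+\frac1{1+\lambda^{-1}}=1,
\end{equation}
where $\lambda^{\pm1}$ are the eigenvalues of $H^{-1}H'$. This is an anisotropic form of Bonnet's theorem that surfaces of constant Gauss curvature are parallel to surfaces of constant mean curvature.

The tentacles of the crystal must follow the ridges of the empty room, and these ridges meet at one point. The tentacles of the amoeba of $P$ are displaced by the masses. The second curve cancels this displacement.

\subsection{The conifold}\label{subsec:conifold}

Here $N$ is the square with vertices $(\pm\frac12,\pm\frac12)$ and $\theta=(t,-t)$, say with $t\ge0$. We may take $\sigma=\pm t/4$ at alternate vertices. Then $\sigma'$ is a mirror image of $\sigma$, so $\Phi=2F(\sigma)$. Comparing with \eqref{eq:con} and using the inversion formula for $\Li_3$, we get
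\[
F(\sigma)=\frac{t^3}{12}+\frac{\pi^2t}{12}+\zeta(3)-\Li_3(-e^{-t}).
\]
This has the form given in Theorem \ref{thm:C}(ii), with $\GW_d=d^{-3}$.

On the other hand, let $\bar\sigma$ be the largest convex function with the boundary values of $\sigma$. Inequality \eqref{eq:basic} below gives $\int(R-\bar R)\le\pi^2\int_N(\bar\sigma-\sigma)$. By the comparison principle for $\MA$, this is bounded independently of $t$. Since $\Phi\sim t^3/6$, the formula of Conjecture \ref{conj} is false for large $t$.

\subsection{Local $\mathbb P^1\times\mathbb P^1$}

Now $N$ has vertices $(\pm1,0)$ and $(0,\pm1)$, and we may take $\sigma(\pm1,0)=t=-\sigma(0,\pm1)$. Uniqueness in \eqref{eq:dir} gives $\sigma'(s_1,s_2)=\sigma(s_2,s_1)$. Hence $\Phi=2F(\sigma)-2a_0b_0$. The limit shape has the full symmetry of a square for every $t$, whereas the Ronkin function has this symmetry only for $t=0$.

\section{Proof of Theorem \ref{thm:reduce}}\label{sec:reduce}

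The variational principle for dimers applies to bounded regions, whereas a crystal has tentacles of unbounded length. We split each crystal into a bounded core and a thin skin, and estimate the skin one layer at a time. The letters $c,C$ denote positive constants independent of $\hbar$.

\subsection{Setup}\label{subsec:setup}

Lift $\Gamma$ to a $\Z^2$-periodic graph in the plane. Identify each face with a point inside it, periodically, and put the framing face $f_0$ at the origin. The edges of $\Gamma$ are the arrows of the dual quiver. Let $\bar M$ be the average of the indicator functions of the periodic perfect matchings.

A \emph{height function} is a function $h$ on faces, with $h(f_0)\in\Z$, for which there is a perfect matching $M$ such that
\[
h(f')-h(f)=\bar M(e)-1_M(e)\quad\text{for every arrow }e\colon f\to f'.
\]
Any two height functions differ by an integer-valued function, and their maximum and minimum are height functions. The slopes of the periodic matchings lie in a translate of $\Z^2$, whose elements we call lattice points. Their convex hull is $N$, and $0\in\inte N$.

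Let $v_j$, $j\in\Z/r$, be the vertices of $N$. Let $\rho_j\in\Z^2$ be the primitive outer normal to the side $[v_j,v_{j+1}]$. We use the following consequences of consistency. For (C1) see Gulotta \cite{Gu} and Ishii and Ueda \cite{IU}. For (C2) see Broomhead \cite[Proposition 6.2]{Br} and Bocklandt \cite{Bo}.
\begin{itemize}
\item[(C1)] Each $v_j$ is the slope of a unique periodic matching $M_j$. The symmetric difference of $M_j$ and $M_{j+1}$ is the disjoint union of the zigzag paths in one homology class. The periodic matchings with slope in $[v_j,v_{j+1}]$ arise from $M_j$ by flipping some of these paths.
\item[(C2)] From any face to any other there is a directed path that avoids some $M_j$.
\end{itemize}

Let $h_j$ be the height function of $M_j$ with $h_j(f_0)=0$, so that $h_j(f)=v_j\cdot f+O(1)$. Put $h_\emptyset=\max_jh_j$. By (C2), a function congruent to $h_\emptyset$ modulo $1$ is a height function if and only if
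\begin{equation}\label{eq:lip}
h(f')-h(f)\le\max_j\bigl(h_j(f')-h_j(f)\bigr)\quad\text{for all }f,f'.
\end{equation}

An \emph{atom} is a pair $(f,k)$ with $k\in\N=\{0,1,\dots\}$, and it has the colour of $f$. Its \emph{degrees} are $d_j(f,k)=h_\emptyset(f)+k-h_j(f)$, so $k=\min_jd_j$. We order atoms by comparing all their degrees; this is the path poset of \cite{MR}. A \emph{crystal} is a finite order ideal. We record it by the number $\psi(f)$ of its atoms over each face $f$.

By \eqref{eq:lip}, a finitely supported integer-valued function $\psi$ is a crystal exactly when $h=h_\emptyset+\psi$ is a height function. Nonnegativity is automatic: if $h_\emptyset(f)=h_j(f)$, then \eqref{eq:lip} gives $\psi(f)\ge\psi(f+k\rho_j)$ for all $k\ge0$. The rescaled height function is $x\mapsto\hbar h(f)$, where $f$ is the face containing $x/\hbar$. The random crystal has law proportional to the \emph{weight} $e^{\theta\cdot\gamma-\hbar\bar\gamma}$.

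The level sets $T_{j,k}=\{h_j-h_{j+1}=k\}$ are $\rho_j$-periodic strips, bounded by consecutive parallel zigzag paths. The sum of $\theta$ over one period of $T_{j,k}$ is the logarithm of the ratio of the weights of these two paths. So $\theta$ is admissible exactly when all these sums vanish. If the side is primitive, one period contains each colour once.

Choose periodic edge weights whose logarithms are linear in $\theta$, such that raising $h$ at a face of colour $i$ multiplies the weight of the matching by $e^{\theta_i}$. We use two facts about the resulting dimer model.

\smallskip
(D1) (See \cite{KOS}.) The function $R$ is convex and differentiable, jointly in $x$ and the logarithms of the edge weights. Its derivatives are the mean slope and the edge probabilities. Equation \eqref{eq:mu} holds. On a side of $N$, $\sigma$ is the Legendre transform of the Ronkin function of the corresponding truncation of $P$. By (C1) that truncation factors over zigzag paths, so $\sigma\in\cC$ for admissible $\theta$.

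\smallskip
(D2) (The variational principle; see Cohn, Kenyon and Propp \cite{CKP}, and \cite{KOS} and Kuchumov \cite{Ku} for periodic weights.) Let $B$ be a disc centred at $0$, and let $\cA(B)=\{g\in\cA:g=h_N\text{ outside }B\}$. This set is compact in the uniform norm. As $\hbar\to0$, the rescaled height functions of crystals supported in $\hbar^{-1}B$ accumulate only on $\cA(B)$. For $g\in\cA(B)$, the sum of $e^{\theta\cdot\gamma}$ over those within $\eta$ of $g$ equals $\exp\bigl(\hbar^{-2}(A(g)+o(1))\bigr)$, as $\hbar\to0$ and then $\eta\to0$. For these crystals, $\hbar^3\bar\gamma=V(g)+o(1)$.

\subsection{Divergence}

Suppose that $\theta$ is not admissible. Then for some $j$ the sequence of weights of the zigzag paths between the strips $T_{j,k}$ is periodic and nonconstant. Hence there are $k_1\le0\le k_2$ such that $\theta$ has positive sum over a period of the band $T=\bigcup_{k_1\le k\le k_2}T_{j,k}$.

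The function $g=\max(h_j,h_{j+1})+1_T$ is a height function. Indeed it has the form $h_{j+1}+\varphi(h_j-h_{j+1})$, where $\varphi$ has increments in $\{0,1\}$. Choose $i\ne j,j+1$ and a large integer $L$. Then $\max(h_\emptyset,\min(g,h_i+L))$ defines a crystal. Up to a bounded number of atoms, it consists of one atom over each face in a run of consecutive periods of $T$, and the length of this run tends to infinity with $L$. For small $\hbar$ the weights of these crystals are unbounded, so $Z=\infty$.

From now on $\theta$ is admissible.

\subsection{Monolayers}

A \emph{monolayer} is a crystal with $\psi\le1$.

\begin{lem}\label{lem:mono}
There are at most $e^{C\sqrt p}$ monolayers with $p$ atoms, and each satisfies $|\theta\cdot\gamma|\le C|\theta|\sqrt p$. Consequently the total weight $Z_1(\hbar)$ of all monolayers is at most $e^{C/\hbar}$ for $\hbar\le1$.
\end{lem}

\begin{proof}
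Put $\alpha_j=h_j-h_{j+1}$, $\beta_j=h_j-h_{j-1}$ and $W_j=\{\alpha_j\ge0,\ \beta_j>0\}$. Since $h_i(f)=v_i\cdot f+O(1)$, all but finitely many faces lie in exactly one $W_j$. For the same reason the set $W_j^0=W_j\cap\{h_j<h_\emptyset\}$ is finite.

Translation by $\rho_j$ preserves $\alpha_j$ and increases $\beta_j$, and translation by $\rho_{j-1}$ does the opposite. So $W_j$ is a finite disjoint union of quadrants $f+\N\rho_{j-1}+\N\rho_j$. Both translations preserve $W_j\setminus W_j^0$, and they move its atoms upwards in the order.

Let $S$ be the support of a monolayer with $p\ge1$ atoms. It follows that $S\cup W_j^0$ meets each quadrant in a Young diagram with at most $p+C$ boxes. These diagrams determine $S$ outside a fixed finite set. The Hardy--Ramanujan bound for partitions gives the first claim.

Next cut $W_j$ into the half-strips $\{\alpha_j=k\le\beta_j\}$ and $\{\beta_j=k<\alpha_j\}$. If $S$ meets a half-strip of index $k$, then one of the diagrams contains a square of side $ck-C$. So $S$ meets only $O(\sqrt p)$ half-strips.

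Consider a half-strip $H\subset T_{j,k}$ of the first kind; the second kind is symmetric. Let $f,f'\in H\setminus W_j^0$ satisfy $\beta_j(f')\ge\beta_j(f)+C$, with $C$ large. Then $f'-f$ is within bounded distance of a large positive multiple of $\rho_j$. The degrees $d_j,d_{j+1}$ of $(f,0)$ and $(f',0)$ agree, and the other degrees are larger at $f'$. So $f'\in S$ implies $f\in S$. Hence $S\cap H$ differs by a bounded number of faces from a union of whole periods of $T_{j,k}$. By admissibility, $\theta$ sums to $O(|\theta|)$ over $S\cap H$. This proves the second claim.

Finally, $Z_1(\hbar)\le\sum_pe^{C\sqrt p-\hbar p/n}\le e^{C'/\hbar}$.
\end{proof}

\begin{lem}\label{lem:tube}
If a crystal has $\psi(f)\ge k\ge1$, then $\bar\gamma\ge c\,k^2(k+|f|)$.
\end{lem}

\begin{proof}
Take a path from $f_0$ to $f$ that avoids some $M_j$. Along it $h_j$ increases as fast as any height function can. So $h_\emptyset=h_j$ on the path, and $\psi$ is nonincreasing along it. Thus $\psi\ge k$ on the whole path. Since $\psi$ changes by at most one between adjacent faces, $\psi\ge k/2$ on all faces within $k/2$ steps of the path. There are at least $ck(k+|f|)$ such faces.
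\end{proof}

\subsection{End of the proof}

A crystal with $\max\psi=k$ is the sum of the $k$ monolayers $1_{\{\psi\ge i\}}$, and its weight is the product of their weights. We apply Lemma \ref{lem:tube} to one half of the exponent $\hbar\bar\gamma$ and Lemma \ref{lem:mono} to the other half. For $\hbar\le1$ this gives
\begin{equation}\label{eq:apriori}
Z(\hbar,\theta)\le\sum_{k\ge0}e^{-c\hbar k^3}Z_1(\hbar/2)^k\le e^{C/\hbar^2}.
\end{equation}
So $Z<\infty$ for all $\hbar>0$. By (D2) we have $\liminf\hbar^2\log Z\ge\sup\cS$, and in particular $\sup\cS<\infty$.

By \eqref{eq:apriori} at $\hbar/2$, there is a constant $K$ such that the crystals with $\bar\gamma>K\hbar^{-3}$ have total weight at most $e^{-1/\hbar^2}$. As $Z\ge1$, we may discard them.

Fix $\delta>0$ and put $k=\lfloor\delta/\hbar\rfloor$. Write each remaining crystal as
\[
\psi=(\psi-k)_++\min(\psi,k).
\]
The two summands, the \emph{core} and the \emph{skin}, are crystals, with height functions $\max(h-k,h_\emptyset)$ and $\min(h,h_\emptyset+k)$. By Lemma \ref{lem:tube}, the core is supported in $\hbar^{-1}B$ for a disc $B$ independent of $\hbar$. The total weight of all possible skins is at most $Z_1(\hbar)^k\le e^{C\delta/\hbar^2}$, with $C$ independent of $\delta$.

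By (D2) and compactness, the total weight of the cores is at most $\exp(\hbar^{-2}(\sup\cS+o(1)))$. Letting $\delta\to0$, we get $\limsup\hbar^2\log Z\le\sup\cS$.

For the last assertion, take $\delta<\eta/2$ with $C\delta<\kappa/2$. By (D2), the cores that are not within $\eta/2$ of $\{\cS\ge\sup\cS-\kappa\}$ have total weight at most $\exp(\hbar^{-2}(\sup\cS-\kappa+o(1)))$. So the crystals with such a core have probability tending to zero. The rescaled height functions of a crystal and of its core differ by at most $\delta$, and the proof is complete. \qed

\section{Proof of Theorem \ref{thm:solve}}\label{sec:solve}

We use the standard theory of the Monge--Amp\`ere equation; see Hartenstine \cite{Ha} and Figalli \cite{Fi}. Given a finite measure on $\inte N$ and continuous boundary values that are affine on each side, the Dirichlet problem has a unique solution in $\cC$. Solutions obey the comparison principle. They converge uniformly when the measures converge weakly with bounded mass. Since the dimension is two, they are smooth in $\inte N$ when the measure has a smooth positive density.

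Put $u=\sigma+\sigma'$, which vanishes on $\partial N$. Put $\psi_*=h_*-h_N\ge0$ and $U=\{\psi_*>0\}$. We have
\[
s\cdot x-u(s)-h_N(x)\le-u(s)-|x|\operatorname{dist}(s,\partial N),
\]
so $\psi_*(x)\to0$ as $x\to\infty$.

\subsection{A calibration}

\begin{lem}\label{lem:cal}
There is a locally bounded measurable vector field $\xi$ on $\R^2$ with the following properties.
\begin{itemize}
\item[(a)] For almost every $x$, $\xi(x)$ is a subgradient of $\sigma$ at $\nabla h_*(x)$.
\item[(b)] The distribution $\nu=1-\dv\xi$ is a nonnegative measure that vanishes on $U$.
\end{itemize}
\end{lem}

\begin{proof}
Approximate $\mu$ weakly by measures $\mu_k$ with smooth positive densities and bounded mass. Let $\sigma_k,\sigma'_k$ have Monge--Amp\`ere measure $\mu_k$ and the boundary values of $\sigma,\sigma'$. Put $u_k=\sigma_k+\sigma'_k$, $N_k=(1-1/k)N$ and
\[
g_k(x)=\max_{s\in N_k}\bigl(s\cdot x-u_k(s)\bigr),\qquad s_k=\nabla g_k,\qquad\xi_k=\nabla\sigma_k\circ s_k .
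\]
As $u_k$ is smooth and uniformly convex on $N_k$, the maps $s_k$ and $\xi_k$ are Lipschitz. The convex functions $g_k$ converge locally uniformly to $h_*$, so $s_k\to\nabla h_*$ almost everywhere.

The maximizer $s_k(x)$ is characterized by
\begin{equation}\label{eq:opt}
\bigl(x-\nabla u_k(s_k(x))\bigr)\cdot\bigl(s-s_k(x)\bigr)\le0\quad\text{for all }s\in N_k .
\end{equation}
Let $H,H'$ be the Hessians of $\sigma_k,\sigma_k'$ at $s_k(x)$, and let $J=D^2g_k(x)\ge0$. Adding \eqref{eq:opt} for two nearby points and passing to the limit, we get $J(H+H')J\le J$ almost everywhere. Hence $J\le(H+H')^{-1}$, and equality holds where $s_k\in\inte N_k$. Since $\det H=\det H'$, equation \eqref{eq:trace} gives
\[
\dv\xi_k=\tr(HJ)\le1,\quad\text{with equality where }s_k\in\inte N_k .
\]

If $s_k(x)\in\partial N_k$, then $g_k(x)\le h_N(x)+o(1)$ uniformly in $x$, because $u_k\to u$ uniformly and $u=0$ on $\partial N$. So on any compact subset of $U$ we have $\dv\xi_k=1$ for large $k$.

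The functions $\sigma_k,\sigma'_k$ are uniformly bounded. By their convexity and \eqref{eq:opt}, both $\xi_k\cdot(s-s_k)$ and $(x-\xi_k)\cdot(s-s_k)$ are at most $C$ for $s\in N_k$. Thus the linear function $s\mapsto\xi_k(x)\cdot s$ has oscillation at most $C(1+|x|)$ on $N_k$, and $|\xi_k(x)|\le C'(1+|x|)$.

Let $\xi$ be a local weak-$*$ limit of a subsequence. Then (b) holds. The inequalities $\sigma_k(s)\ge\sigma_k(s_k)+\xi_k\cdot(s-s_k)$ pass to the limit, because $s_k$ converges boundedly almost everywhere. Taking $s$ in a countable dense subset of $N$ gives (a).
\end{proof}

\subsection{The supremum}

Put $G(p,s)=R(p)+\sigma(s)-p\cdot s\ge0$. Since $R$ is differentiable, $G(p,s)=0$ exactly when $s=\nabla R(p)$. Lemma \ref{lem:cal}(a) says that $G(\xi,\nabla h_*)=0$ almost everywhere.

Let $g\in\cA$ and $\psi=g-h_N$. Since $\nabla g\in N$, the function $\psi$ is nonincreasing along rays from the origin, so $\psi\ge0$. Integration by parts gives $V(g)=\int\psi\,d\nu-\int\xi\cdot\nabla\psi\,dx$. Therefore
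\begin{equation}\label{eq:gap}
\cS(g)=\int\bigl(G(\xi,\nabla h_N)-G(\xi,\nabla g)\bigr)dx-\int\psi\,d\nu .
\end{equation}
Hence $\cS(g)\le\mathcal D:=\int G(\xi,\nabla h_N)\,dx$. The integrand of $\mathcal D$ vanishes almost everywhere outside $U$, because there $\nabla h_*=\nabla h_N$ almost everywhere.

Now take $g_\delta=\max(h_*-\delta,h_N)\in\cA$. By \eqref{eq:gap} and Lemma \ref{lem:cal},
\[
\cS(g_\delta)=\int_{\{\psi_*>\delta\}}G(\xi,\nabla h_N)\,dx\ \nearrow\ \mathcal D\quad\text{as }\delta\to+0 .
\]
So $\sup\cS=\mathcal D$, and this is finite by Theorem \ref{thm:reduce}.

Replacing $g(x)$ by $\lambda g(x/\lambda)$ shows that
\begin{equation}\label{eq:scale}
\lambda^2A(g)-\lambda^3V(g)\le\mathcal D\quad\text{for all }\lambda>0 .
\end{equation}
With $\lambda=\frac12$ we obtain $V(g)\le8\mathcal D$ whenever $\cS(g)\ge0$. Hence $V_*:=\int\psi_*\,dx$ is finite. Applying \eqref{eq:scale} to $g_\delta$ and letting $\delta\to0$, we get
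\[
\lambda^2(\mathcal D+V_*)-\lambda^3V_*\le\mathcal D ,
\]
with equality at $\lambda=1$. Differentiating there gives $\mathcal D=V_*/2$.

\subsection{Maximizing sequences}

Let $(g_k)$ be a maximizing sequence and put $\psi_k=g_k-h_N$. By \eqref{eq:scale}, $V(g_k)$ is bounded. The functions $\psi_k$ are uniformly Lipschitz and nonincreasing along rays. As in Lemma \ref{lem:tube}, this gives $\psi_k(x)^2(\psi_k(x)+|x|)\le C$. So every subsequence has a further subsequence converging uniformly to some $g$, with $g-h_N\to0$ at infinity.

By \eqref{eq:gap}, $\int G(\xi,\nabla g_k)\,dx\to0$. Since $G$ is nonnegative and convex in its second argument, lower semicontinuity gives $G(\xi,\nabla g)=0$ almost everywhere. Thus $\nabla g=\nabla R(\xi)=\nabla h_*$, and so $g=h_*$. \qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:prep}

\subsection{Proof of (i)}

For $w\in\cC$, let $\bar w$ be the largest convex function with the same boundary values. It is piecewise linear, and $\int(L-\bar w^*)_+dx$ is a cubic polynomial for large $L$. Monotone convergence shows that
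\[
E(w)=E(\bar w)+\int(w^*-\bar w^*)\,dx .
\]
We use this formula to define $E(w)\in(-\infty,\infty]$ for every $w\in\cC$. In particular $E(u)=V_*$.

Suppose that $w_0\in\cC$ has finite Monge--Amp\`ere measure, and that $w_1$ is continuous with the same boundary values. Integrating the pointwise inequality $w_1^*-w_0^*\ge(w_0-w_1)\circ\nabla w_0^*$ gives
\begin{equation}\label{eq:basic}
\int(w_1^*-w_0^*)\,dx\ge\int(w_0-w_1)\,d\MA(w_0).
\end{equation}
Taking $w_1=\bar w_0$ shows that $E(w_0)<\infty$. So $E(\sigma)$ and $E(\sigma')$ are finite.

\begin{lem}\label{lem:cubic}
The function $e(\lambda,\lambda')=E(\lambda\sigma+\lambda'\sigma')$ is a finite cubic form on $\R_{\ge0}^2$.
\end{lem}

\begin{proof}
Choose piecewise-linear $\sigma_k,\sigma_k'\in\cC$ decreasing to $\sigma,\sigma'$, with the same boundary values. For piecewise-linear $w\in\cC$ and large $L$, the polytope $\{(x,t):w^*(x)\le t\le L\}$ depends on $(w,L)$ linearly with respect to Minkowski addition. Its volume is $\int(L-w^*)_+dx$. By Minkowski's theorem on mixed volumes, $e_k=E(\lambda\sigma_k+\lambda'\sigma'_k)$ is a cubic form. By monotone convergence, $e_k\nearrow e$.

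The forms $e_k-e_1$ are bounded at $(1,0)$, $(0,1)$ and $(1,1)$. So each is a multiple of $\lambda\lambda'(\lambda-\lambda')$ plus a form with bounded coefficients. They are nonnegative on the quadrant, so these multiples are bounded too. The lemma follows.
\end{proof}

Put $I=-\int u\,d\mu$. As $t\searrow0$, the quotient $((\sigma+tu)^*-\sigma^*)/t$ decreases almost everywhere to $-u\circ\nabla\sigma^*$. It is integrable by Lemma \ref{lem:cubic}. The same holds for $\sigma'$. Since $\MA(\sigma)=\MA(\sigma')=\mu$, we obtain
\[
(\partial_\lambda+\partial_{\lambda'})e\,(1,0)=(\partial_\lambda+\partial_{\lambda'})e\,(0,1)=I .
\]
For any cubic form, $e(1,1)$ equals the sum of these two derivatives minus $2e(1,0)+2e(0,1)$. Therefore
\begin{equation}\label{eq:IEE}
\Phi=\tfrac12E(u)=I-E(\sigma)-E(\sigma').
\end{equation}
By \eqref{eq:mu}, $I=-\pi^2\int_N(\sigma+\sigma')\,ds-\sum_mb_m(a_m+a'_m)$. This proves (i).

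\subsection{The tropical limit}

We now work in the setting of (ii), and write
\[
F^{\rm inst}=F(\sigma)+E(\tilde a)+\pi^2\int_N\tilde a\,ds=\pi^2\int_N(\tilde a-\sigma)\,ds-\int(R-\tilde a^*)\,dx .
\]
Both integrals on the right are errors made by tropicalizing. We localize them at the vertices of the tropical curve. Abouzaid, Ganatra, Iritani and Sheridan \cite{AGIS} developed this technique for functions such as $\log(1+e^{x_1}+e^{x_2})$.

Let $T$ be the least \emph{bend} of $\tilde a$, that is, the minimum of $\sum_ma_m(D_m\cdot C)$ over compact toric curves $C\subset Y$.

\begin{lem}\label{lem:trop}
We have $F^{\rm inst}\to\chi\zeta(3)/2$ as $T\to\infty$.
\end{lem}

\begin{proof}
Let $\phi$ be the function on $N$ that solves $\MA(\phi)=\pi^2ds$ with zero boundary values on each triangle $\Delta$. On a single triangle this is the surface tension for $\C^3$. Theorem \ref{thm:B} and MacMahon's formula give $E(\phi|_\Delta)=\zeta(3)/4$. Then \eqref{eq:IEE} gives $-\pi^2\int_\Delta\phi=3\zeta(3)/4$.

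Put $w=\tilde a+\phi$ and $e_\Delta=(w|_\Delta)^*-(\tilde a|_\Delta)^*\ge0$. The function $e_\Delta$ has integral $\zeta(3)/4$. It is a fixed function translated to the vertex $p_\Delta=\nabla\tilde a|_\Delta$ of the tropical curve.

\emph{Lower bound.} We have $w^*-\tilde a^*\le\sum_\Delta e_\Delta$. Since $w=\sigma$ at lattice points, \eqref{eq:basic} gives $\int(w^*-R)\ge\pi^2\int_N(\sigma-w)$. Hence
\[
F^{\rm inst}\ge-\pi^2\int_N\phi\,ds-\sum_\Delta\int e_\Delta\,dx=\frac\chi2\zeta(3).
\]

\emph{Upper bound.} Let $\epsilon\ge0$ be the maximum of $\tilde a-\sigma$ on the edges of the triangulation. The comparison principle on each triangle gives $w-\epsilon\le\sigma\le w$. The first inequality yields
\begin{equation}\label{eq:up}
\pi^2\int_N(\tilde a-\sigma)\,ds\le\tfrac34\chi\zeta(3)+C\epsilon .
\end{equation}
For a small constant $c$, the discs of radius $cT$ about the points $p_\Delta$ are disjoint, and $\tilde a^*=(\tilde a|_\Delta)^*$ on the disc about $p_\Delta$. There the second inequality gives $R-\tilde a^*\ge e_\Delta$. So
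\[
\int(R-\tilde a^*)\,dx\ge\tfrac14\chi\zeta(3)-o(1).
\]

It remains to show that $\epsilon\to0$. If $\epsilon>0$, it is attained on an interior edge, and then $R-\tilde a^*\ge\epsilon$ along the dual edge of the tropical curve. That edge has length at least $cT$, and $R-\tilde a^*$ is nonnegative and uniformly Lipschitz. Hence $\int(R-\tilde a^*)\ge c\epsilon^2T$. As $F^{\rm inst}\ge0$, inequality \eqref{eq:up} gives $c\epsilon^2T\le C(1+\epsilon)$, as required.
\end{proof}

\subsection{Proof of (ii)}

Let $\sigma^0,\sigma^1$ be surface tensions with the same boundary values, and use superscripts for their data. Applying \eqref{eq:basic} in both directions and using \eqref{eq:mu}, we find
\[
\sum_mb^1_m(a^1_m-a^0_m)\le F(\sigma^1)-F(\sigma^0)\le\sum_mb^0_m(a^1_m-a^0_m).
\]
Near the large radius limit the $a_m$ are coordinates and the $b_m$ depend smoothly on them. So $\partial F/\partial a_m=b_m$ for interior $m$.

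We now use local mirror symmetry. The numbers $a_m$ give the mirror map (see Passare and Rullg{\aa}rd \cite{PR}), so the K\"ahler class is $\omega=\sum a_mD_m$. The area $b_m$ is the period of $\log z_1\,d\log z_2$ over a real oval, so it solves the GKZ system of $N$. By the mirror theorem (see Givental \cite{Gi}, Chiang, Klemm, Yau and Zaslow \cite{CKYZ}, and Coates, Corti, Iritani and Tseng \cite{CCIT}), every solution near the large radius limit is an affine function of $\omega$ plus
\[
\frac12\int_D\omega^2+\sum_{\beta\ne0}(D\cdot\beta)\,\GW_\beta\,Q^\beta ,
\]
for some linear combination $D$ of compact divisors.

To leading order, $b_m$ is the area $\frac12\int_{D_m}\omega^2$ of the corresponding tropical polygon. Products of divisor classes span $H^4(Y)$, so this forces $D=D_m$ in the expression for $b_m$.

Hence, for fixed boundary values, the function $F^{\rm inst}+\sum\GW_\beta Q^\beta$ has polynomial partial derivatives in the interior $a_m$. It is therefore a polynomial on the convex region where $T$ is large. Now move $\omega$ to infinity along an ample combination of compact divisors. This keeps the boundary values fixed and sends $T\to\infty$. By Lemma \ref{lem:trop}, the polynomial tends to $\chi\zeta(3)/2$ along every such ray. A polynomial with a finite limit on a ray is constant on it, and (ii) follows. \qed

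\section{Proof of Theorem \ref{thm:D}}\label{sec:entropy}

Every $\theta$ is now admissible. We write $A_\theta$ and $\sigma_\theta$ to show the dependence on $\theta$, and we put $\gamma^\perp=\gamma-\bar\gamma\one$. The function $\Phi$ is positive. It is convex, being a limit of convex functions, and so it is continuous.

\subsection{The upper bound}

Put $\ell=\bar\gamma^{1/3}$. For any $\tau>0$ and any $\theta$ we have $\Omega(\gamma)\le Z(\tau/\ell,\theta)\,e^{\tau\ell^2-\theta\cdot\gamma}$. Theorem \ref{thm:B} then gives
\begin{equation}\label{eq:upper}
\limsup\ell^{-2}\log\Omega(\gamma)\le\inf_{\tau,\theta}\bigl(\tau^{-2}\Phi(\theta)+\tau-\theta\cdot y\bigr)=\Sigma(y).
\end{equation}
If $\Sigma(y)=-\infty$, this forces $\Omega(\gamma)=0$ eventually.

For the lower bound, we first find many crystals of approximately the right charge. We then correct the charge exactly by placing them on a pedestal.

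\subsection{Approximate charges}

\begin{lem}\label{lem:approx}
Let $y\in\mathcal Y$ and $\eta>0$. There are a disc $B$ and a neighbourhood $\mathcal U$ of $(1,y)$ with the following property. For each $(v,y')\in\mathcal U$ and all large $\ell$, there is a charge $\gamma'$ that is carried by at least $\exp((\Sigma(y)-\eta)\ell^2)$ crystals supported in $\ell B$, and
\[
\ell^{-3}\bar\gamma'\to v,\qquad\ell^{-2}\gamma'^\perp\to y'\qquad\text{as }\ell\to\infty .
\]
\end{lem}

\begin{proof}
We first check that $A_\theta(g)$ is convex and differentiable in $\theta$. For $s\in\partial N$, $\sigma_\theta(s)$ is linear in $\theta$, since the sides are primitive. For $s\in\inte N$ we have $-\sigma_\theta(s)=\min_x(R_\theta(x)-s\cdot x)$. By (D1) this is convex in $\theta$, and at each point it is touched from above by a differentiable function. So it is differentiable. These functions of $\theta$ are uniformly Lipschitz, and we may integrate.

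Because $y\in\mathcal Y$, the function $\tau^{-2}\Phi(\theta)+\tau-\theta\cdot y$ has compact sublevel sets in $\R_{>0}\times\R^n_0$. Choose a compact convex set $K$ containing a minimum point, such that the function exceeds $\Sigma(y)+1$ on $\partial K$. Put
\[
\Psi(g;\tau,\theta)=A_\theta(g)-\tau V(g)+\tau v-\theta\cdot y' .
\]
By scaling and Theorem \ref{thm:solve}, $\sup_\cA(A_\theta-\tau V)=\tau^{-2}\Phi(\theta)$. The maxima over $\cA(B)$ increase to this function as $B$ grows, uniformly on $K$ by Dini's theorem. So for $B$ large and $(v,y')$ near $(1,y)$, the function $\max_{g\in\cA(B)}\Psi$ attains its minimum on $K$ only at interior points. This minimum exceeds $\Sigma(y)-\eta/2$.

Now $\Psi$ is concave and upper semicontinuous on the compact convex set $\cA(B)$, and it is convex and continuous on $K$. By the minimax theorem it has a saddle point $(g;\tau,\theta)$. Since $(\tau,\theta)$ is interior, we obtain
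\[
V(g)=v,\qquad\nabla_\theta A_\theta(g)=y',\qquad A_\theta(g)-\theta\cdot y'>\Sigma(y)-\eta/2 .
\]

Apply (D2) with $\hbar=1/\ell$, using neighbourhoods of $g$ that shrink sufficiently slowly. This gives sets of crystals supported in $\ell B$, on which $\ell^{-3}\bar\gamma\to v$ and
\[
\ell^{-2}\log\sum e^{\vartheta\cdot\gamma}\to A_\vartheta(g).
\]
A diagonal argument gives this for a countable dense set of $\vartheta$, and convexity extends it to all $\vartheta$. The limit is differentiable at $\theta$. So by the exponential Chebyshev inequality, $\ell^{-2}\gamma^\perp\to y'$ in probability for the weights $e^{\theta\cdot\gamma}$. Hence there are $\exp(\ell^2(A_\theta(g)-\theta\cdot y'+o(1)))$ crystals with $\ell^{-2}\gamma^\perp=y'+o(1)$ in these sets. Only polynomially many charges occur, so one of them has the required property.
\end{proof}

\subsection{Pedestals}

\begin{lem}\label{lem:ped}
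Fix a disc $B$ and $0<\epsilon\le1$. There are $c>0$ and, for large $\ell$, a charge $\gamma^0$ satisfying
\[
\bar\gamma^0\le C_B\,\epsilon\ell^3,\qquad|\gamma^{0\perp}|\le C_B\,\epsilon\ell^2 ,
\]
where $C_B$ is independent of $\epsilon$, with the following property. For all $p\in\N$ and all $\kappa\in\N^n$ with $\kappa_i\le c\ell^2$, the vector $\gamma^0-\kappa+p\one$ is the charge of a crystal $\psi'$ that is constant on the faces in $\ell B$ and their neighbours.
\end{lem}

\begin{proof}
Write $|x|=\sum_jd_j(x)$ for an atom $x=(f,k)$. Up to $O(1)$, this is $rk$ plus a positively homogeneous function of $f$ that is positive away from the origin. Put $k_0=\lfloor\epsilon\ell\rfloor$. Choose $L=L(B)\ge2r$ so large that the ideal
\[
J_0=\{x=(f,k):k<k_0,\ |x|\le L\ell\}
\]
contains all atoms with $k<k_0$ over the faces in $\ell B$ and their neighbours. Fix $j$ and let $\mathcal R$ be the ideal $\{d_j=d_{j+1}=0\}$. Since the side is primitive, $\mathcal R$ consists of one half-line in the direction $\rho_j$ for each colour.

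For a suitable constant $C$, the shell $\{k<k_0,\ L\ell<|x|\le L\ell+C\}$ contains at least $c'\epsilon\ell^2$ atoms of each colour. Comparable atoms in the shell are a bounded distance apart. So the shell contains an antichain $\Xi$, disjoint from $\mathcal R$, with at least $c\ell^2$ atoms of each colour.

Let $J$ be the ideal generated by $J_0\cup\Xi$, and let $\gamma^0$ be its charge. It has $k_0$ layers, each with $O(\ell^2)$ atoms. The bounds on $\gamma^0$ follow, the second by Lemma \ref{lem:mono}.

The atoms of $\Xi$ are maximal in $J$, so we may delete any of them. This subtracts $\kappa$ from the charge. Next, $J$ meets each half-line of $\mathcal R$ in an initial segment, and we lengthen each segment by $p$. The enlarged part of $\mathcal R$ is
\[
\{x\in\mathcal R:\ x-p\rho_j\in J\text{ or }x-p\rho_j\notin\mathcal R\}.
\]
This is an ideal, because translation by $\rho_j$ adds a fixed vector to the degrees of all atoms in $\mathcal R$. This step adds $p\one$ to the charge. Neither operation changes the value $\psi'=k_0$ on the faces in $\ell B$ and their neighbours.
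\end{proof}

Take $\epsilon=1$ in the lemma, and take $p$ proportional to $\ell^3$. Along a subsequence of $\ell$, the normalized charges $\bar\gamma^{-2/3}\gamma^\perp$ of these crystals accumulate on a set with nonempty interior in $\R^n_0$. On that set $\Sigma\ge0$ by \eqref{eq:upper}. So $\mathcal Y\ne\emptyset$. In particular $\{\Sigma>-\infty\}\subset\overline{\mathcal Y}$, which together with \eqref{eq:upper} proves the last assertion of the theorem.

\subsection{End of the proof}

Let $\gamma$ be a sequence as in the theorem, with $y\in\mathcal Y$ and $\ell=\bar\gamma^{1/3}$. Fix $\eta>0$, and take $B$ and $\mathcal U$ from Lemma \ref{lem:approx}. Take $\gamma^0$ from Lemma \ref{lem:ped}, with $\epsilon$ small.

It suffices to prove the lower bound along some subsequence of any given subsequence. So we may assume that $\ell^{-3}\bar\gamma^0\to v_0$ and $\ell^{-2}\gamma^{0\perp}\to y_0$. For small $\epsilon$, the point $(1-v_0-\epsilon,\,y-y_0)$ lies in $\mathcal U$. Let $\gamma'$ be the charge that Lemma \ref{lem:approx} attaches to it.

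The coordinates of $\gamma-\gamma'-\gamma^0$ are all asymptotic to $\epsilon\ell^3$, and they differ from one another by $o(\ell^2)$. Taking $p$ to be the largest of them, we can write
\[
\gamma-\gamma'=\gamma^0-\kappa+p\one,\qquad p\ge0,\quad0\le\kappa_i=o(\ell^2).
\]
By Lemma \ref{lem:ped}, this is the charge of a crystal $\psi'$ that is constant on the faces in $\ell B$ and their neighbours.

If $\psi$ is a crystal supported in $\ell B$, then $\psi+\psi'$ is a crystal. Indeed, across each arrow the increment of $h_\emptyset+\psi+\psi'$ agrees with that of $h_\emptyset+\psi$ or of $h_\emptyset+\psi'$. The map $\psi\mapsto\psi+\psi'$ is injective, so
\[
\Omega(\gamma)\ge\exp\bigl((\Sigma(y)-\eta)\ell^2\bigr)
\]
for large $\ell$. Since $\eta$ is arbitrary, this and \eqref{eq:upper} prove Theorem \ref{thm:D}. \qed

\end{document}
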